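\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the Li-Yau and Bonnet-Myers theorems under the generalized curvature-dimension inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a symmetric, locally subelliptic diffusion operator on a manifold which is complete for the associated distance. Suppose that $L$ satisfies the generalized curvature-dimension inequality and the commutation relation of Baudoin and Garofalo. We give a short proof of their main results, with the same explicit constants: the Li-Yau estimate, the parabolic Harnack inequality, the Gaussian upper bound, the Liouville theorem and the Bonnet-Myers theorem. The proof rests on one integration by parts and one subsolution of the heat equation. It uses no stochastic calculus and no Sobolev or entropy-energy inequality. It also dispenses with two hypotheses of the original theorems, and shows that one of them, the regularity of the heat semigroup, holds automatically.
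\end{abstract}

\section{Introduction}\label{S:intro}

The purpose of this paper is to derive the main results of Baudoin and Garofalo \cite{BG} from the elementary $L^2$ energy inequality for the heat equation.

On an $n$-dimensional Riemannian manifold, Bochner's identity turns the bound $\mathrm{Ric}\ge\rho_1$ into the curvature-dimension inequality $\Gamma_2(f)\ge\frac1n(\Delta f)^2+\rho_1\Gamma(f)$. This inequality is the source of the gradient estimate of Li and Yau \cite{LY}, and of Bakry's analytic approach to the Bonnet-Myers theorem \cite{Bakry}. It fails for the basic sub-Laplacians. Baudoin and Garofalo found a substitute, valid for instance on Carnot groups of step two and on Sasakian manifolds with a lower Ricci bound, and showed that it has the same consequences.

We work in their setting. Let $\M$ be a smooth connected manifold with a smooth measure $\mu$. Let $L$ be a smooth diffusion operator with $L1=0$, locally subelliptic in the sense of \cite{FP}, symmetric and non-positive on $C_0^\infty(\M)\subset L^2(\mu)$. Put
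\[
\Gamma(f,g)=\tfrac12\big(L(fg)-fLg-gLf\big),\qquad \Gamma(f)=\Gamma(f,f),
\]
\[
d(x,y)=\sup\{|f(x)-f(y)| : f\in C^\infty(\M),\ \Gamma(f)\le1\}.
\]
As in \cite{BG}, we assume throughout that any two points are joined by a subunit path, and that $(\M,d)$ is complete. We write $P_t=e^{tL}$ for the heat semigroup and $p(x,y,t)$ for its kernel.

We are also given a smooth symmetric bilinear form $\Gamma^Z$ on $C^\infty(\M)$, which is a derivation in each argument and satisfies $\Gamma^Z(f):=\Gamma^Z(f,f)\ge0$. The iterated forms are
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad
\Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
\]

\begin{assumption}\label{A:comm}
$\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all $f\in C^\infty(\M)$.
\end{assumption}

\begin{definition}[\cite{BG}]
Let $\rho_1\in\R$, $\rho_2>0$, $\kappa\ge0$ and $d>0$. The inequality $\mathrm{CD}(\rho_1,\rho_2,\kappa,d)$ holds if, for all $f\in C^\infty(\M)$ and all $\nu>0$,
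\begin{equation}\label{cd}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1d(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f).
\end{equation}
\end{definition}

We take $d<\infty$ (for $d=\infty$ see Remark \ref{R:infinite}), and we set
\[
m=1+\frac{3\kappa}{2\rho_2},\qquad D=md.
\]
The following statement collects Theorems 6.1, 7.1, 8.1, 9.2 and 10.1 of \cite{BG}.

\begin{theorem}\label{T:main}
Assume Hypothesis \ref{A:comm} and $\mathrm{CD}(\rho_1,\rho_2,\kappa,d)$.
\begin{itemize}
\item[1)] \emph{Li-Yau estimate.} For $f\in C_0^\infty(\M)$ with $f\ge0$, $f\not\equiv0$, and for $t>0$,
\[
\Gamma(\ln P_tf)+\frac{2\rho_2}3t\,\Gamma^Z(\ln P_tf)\le\Big(m-\frac{2\rho_1}3t\Big)\frac{LP_tf}{P_tf}+\frac{d\rho_1^2}6t-\frac{d\rho_1m}2+\frac{dm^2}{2t}.
\]
\item[2)] \emph{Harnack inequality.} If $\rho_1\ge0$, then for measurable $f\ge0$, $x,y\in\M$ and $0<s<t$,
\[
P_sf(x)\le P_tf(y)\Big(\frac ts\Big)^{D/2}\exp\Big(\frac Dd\,\frac{d(x,y)^2}{4(t-s)}\Big).
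\]
\item[3)] \emph{Gaussian upper bound.} If $\rho_1\ge0$ and $0<\ve<1$, there is $C=C(\rho_2,\kappa,d,\ve)$ such that for $x,y\in\M$ and $t>0$,
\[
p(x,y,t)\le\frac{C}{\mu(B(x,\sqrt t))^{1/2}\mu(B(y,\sqrt t))^{1/2}}\exp\Big(-\frac{d(x,y)^2}{(4+\ve)t}\Big).
\]
\item[4)] \emph{Liouville theorem.} If $\rho_1\ge0$, every bounded solution of $Lg=0$ is constant.
\item[5)] \emph{Bonnet-Myers theorem.} If $\rho_1>0$, then $\M$ is compact and
\[
\diam\M\le2\sqrt3\,\pi\sqrt{\frac{\rho_2+\kappa}{\rho_1\rho_2}\,D}.
\]
\end{itemize}
\end{theorem}

In \cite{BG} these conclusions are obtained under two further assumptions. Their Hypothesis 1.1 asks for cut-off functions along which both $\Gamma$ and $\Gamma^Z$ tend to zero uniformly. We do not use it. Their Hypothesis 1.4 reads
\begin{equation}\label{reg}
P_t1=1,\qquad\sup_{0\le t\le T}\big\|\Gamma(P_tf)+\Gamma^Z(P_tf)\big\|_\infty<\infty\quad\text{for } f\in C_0^\infty(\M),\ T>0.
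\end{equation}
They verify \eqref{reg} on manifolds with transverse symmetries of Yang-Mills type, by means of second derivative estimates and a joint spectral decomposition \cite[Section 3 and Theorem 4.3]{BG}. They leave open whether it follows from the other assumptions in general. It does, by Proposition \ref{P:reg} below. In particular, the Yang-Mills condition is not needed for the geometric applications of Theorem \ref{T:main}.

The proof is shortened in two main places.

The first is the maximum principle behind 1). We use the one for subsolutions in $L^2$, which only requires completeness. The integrability needed to apply it comes from using \eqref{cd} with smaller and smaller $\nu$ on an increasing sequence of balls (Proposition \ref{P:L2}). This replaces both the probabilistic comparison theorem of \cite{BG} and the verification of \eqref{reg}.

The second is the diameter bound. The proof in \cite[Section 10]{BG} passes through two-sided estimates of $\p_t\ln P_tf$ for large $t$, the convergence of the heat kernel, an ultracontractive bound, Davies' theorem on logarithmic Sobolev inequalities \cite{Davies}, and Bakry's theorem on entropy-energy inequalities \cite{Bakry}. The later account \cite[Section 6.1]{B1} relies on the same two theorems. We show directly that a lower bound $\p_t\ln P_tf\ge-\omega(t)^2$ gives $\diam\M\le4\int_0^\infty\omega\,dt$ (Proposition \ref{P:diam}). This yields exactly the constant in 5).

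We close with the earlier work on which the proof draws. The differential inequality of Section \ref{S:LY}, and the two choices of coefficients made there, are those of \cite{BG} written forward in time; see also \cite{B2}. Qian \cite{Qian} used this forward form with the classical maximum principle, for compact $\M$. The deductions of 2) and 3) from 1) follow the classical lines of \cite{LY,Davies2}. Baudoin and Yang \cite{BY2} have recently derived Gaussian bounds and $P_t1=1$ from a Li-Yau inequality on general Dirichlet spaces. Property \eqref{reg} was obtained by Wang \cite{Wang} from a Lyapunov function, and under geometric assumptions by Grong and Thalmaier \cite{GT}. For foliations, stochastic completeness and a bound on the Riemannian diameter are proved in \cite{BY1}. To our knowledge, Proposition \ref{P:L2} and the proof of Proposition \ref{P:diam} are new.

\section{The heat semigroup and an energy inequality}\label{S:energy}

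We use the following standard facts, none of which involves curvature; see \cite{FP,CKS,Strichartz,FOT,Sturm,GN}.
\begin{itemize}
\item[(a)] The distance $d$ induces the topology of $\M$ and equals the infimum of the lengths of subunit paths. By completeness, closed balls are compact. A $k$-Lipschitz function $\psi$ belongs locally to the domain of the Dirichlet form, and $\Gamma(\psi)\le k^2$ a.e. The usual product, chain and integration by parts rules apply to such functions.
\item[(b)] $L$ is essentially self-adjoint on $C_0^\infty(\M)$, and $P_t$ is a contraction of every $L^p(\mu)$. The kernel $p$ is smooth, positive and symmetric. If $g$ is bounded, $P_tg$ is smooth for $t>0$. If $f\in C_0^\infty(\M)$, then $u=P_tf$ is smooth on $\M\times[0,\infty)$, and $\p_tu=Lu=P_tLf$.
\end{itemize}
Below, $\int$ denotes integration over $\M$ against $\mu$, unless another measure is shown, and $\iint$ denotes integration over $\M\times(0,T)$. We put $\He=L-\p_t$ and $z_+=\max\{z,0\}$. We fix $o\in\M$ and set $h_R=\min\{1,(2-d(o,\cdot)/R)_+\}$. Thus $h_R$ has compact support, $\Gamma(h_R)\le R^{-2}$, and $h_R\nearrow1$ as $R\to\infty$.

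Let $z$ be smooth on $\M\times[0,T]$ and let $\eta$ be Lipschitz with compact support in $\M$. Since
\[
\int\eta^2z_+Lz=-\int\Gamma(\eta^2z_+,z)=\int\Gamma(\eta)z_+^2-\int\Gamma(\eta z_+),
\]
we have the energy inequality
\begin{equation}\label{energy}
\frac12\frac d{dt}\int\eta^2z_+^2+\int\eta^2z_+\He z\le\int\Gamma(\eta)z_+^2.
\end{equation}
Its first consequence is the well-known integrated maximum principle, see \cite{Davies2,Sturm}.

\begin{lemma}\label{L:max}
Let $z$ be smooth on $\M\times[0,T]$, with $\He z\ge0$ and $\iint z_+^2<\infty$. If $\psi$ is bounded and $1$-Lipschitz and $\lambda\ge0$, then
\[
\|e^{\lambda\psi}z_+(t)\|_2\le e^{\lambda^2t}\|e^{\lambda\psi}z_+(0)\|_2,\qquad0\le t\le T.
\]
In particular, $z(0)\le0$ implies $z\le0$.
\end{lemma}

\begin{proof}
Take $\eta=h_Re^{\lambda\psi}$ with $R\ge1$. Then $\Gamma(\eta)\le(\lambda h_R+R^{-1})^2e^{2\lambda\psi}\le\lambda^2\eta^2+C/R$, with $C$ independent of $R$. By \eqref{energy},
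\[
\frac d{dt}\Big(e^{-2\lambda^2t}\int\eta^2z_+^2\Big)\le\frac{2C}R\int z_+^2.
\]
Integrate in time and let $R\to\infty$.
\end{proof}

Taking $z=P_tf$ with $0\le f\in C_0^\infty(\M)$, and then using density, we get Davies' estimate
\begin{equation}\label{davies}
\|e^{\lambda\psi}P_tf\|_2\le e^{\lambda^2t}\|e^{\lambda\psi}f\|_2,\qquad0\le f\in L^2(\mu).
\end{equation}

We want to apply Lemma \ref{L:max} to expressions containing $\Gamma^Z(P_tf)$, on which the Dirichlet form gives no information. The next result supplies it. The proof combines an auxiliary function of Bernstein type with a familiar absorption device, compare \cite{GG}. The point is that the cost of a steep cut-off can be paid by decreasing $\nu$ in \eqref{cd}.

\begin{proposition}\label{P:L2}
Assume \eqref{cd}. If $f\in C_0^\infty(\M)$ and $u=P_tf$, then $\Gamma(u)+\Gamma^Z(u)\in L^2(\M\times(0,T))$ for every $T>0$.
\end{proposition}

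\begin{proof}
Let $K=|\rho_1|+\kappa+\rho_2$, and for $\lambda\ge1$ put
\[
N_\lambda=\Gamma^Z(u)+\lambda\Gamma(u)+K\lambda^2u^2.
\]
This function increases with $\lambda$, and $0\le N_\lambda\le\lambda^2N_1$. Since $\He u=0$, we have
\begin{equation}\label{linear}
\He(u^2)=2\Gamma(u),\qquad\He\Gamma(u)=2\Gamma_2(u),\qquad\He\Gamma^Z(u)=2\Gamma_2^Z(u).
\end{equation}
Hence \eqref{cd} with $\nu=1/\lambda$ gives
\[
\He N_\lambda\ge2\lambda(\rho_1-\kappa\lambda+K\lambda)\Gamma(u)+2\rho_2\lambda\Gamma^Z(u)\ge2\rho_2\lambda(N_\lambda-K\lambda^2u^2),
\]
and so $N_\lambda\He N_\lambda\ge\rho_2\lambda(N_\lambda^2-K^2\lambda^4u^4)$. We insert this in \eqref{energy} and integrate in time. For $0\le\eta\le1$ we obtain
\begin{equation}\label{step}
\iint\eta^2N_\lambda^2\le\frac1{\rho_2\lambda}\iint\Gamma(\eta)N_\lambda^2+C\lambda^4,\qquad
C=\frac{\|N_1(0)\|_2^2}{2\rho_2}+K^2T\|f\|_4^4.
\end{equation}

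Fix $R>0$. For $j\ge0$ let $B_j$ be the closed ball with center $o$ and radius $(2-2^{-j})R$, and set
\[
E_j=4^{-4j}\int_0^T\!\!\int_{B_j}N_{4^j}^2,\qquad S=\sup_jE_j.
\]
Then $S$ is finite, being at most the integral of $N_1^2$ over the compact set $\overline B(o,2R)\times[0,T]$. Use \eqref{step} with $\lambda=4^j$ and a function $\eta$ which equals $1$ on $B_j$, vanishes outside $B_{j+1}$, and has $\Gamma(\eta)\le4^{j+1}/R^2$. As $N_{4^j}\le N_{4^{j+1}}$, we find
\[
E_j\le\frac{4^5}{\rho_2R^2}E_{j+1}+C.
\]
For all large $R$ this gives $S\le\frac12S+C$, and therefore $E_0\le2C$. Since $C$ does not depend on $R$, we conclude that $\iint N_1^2\le2C$.
\end{proof}

\section{Li-Yau type estimates}\label{S:LY}

From now on Hypothesis \ref{A:comm} and \eqref{cd} are in force. The next proposition gives both 1) and the estimate needed for 5).

\begin{proposition}\label{P:LY}
Let $a,b,c,q$ be smooth functions on $[0,\infty)$ which vanish at $0$. Suppose that on $(0,\infty)$ one has $a>0$ and
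\begin{equation}\label{ode}
b'=2\rho_2a,\qquad c'=a'+\frac{2\kappa a^2}b-2\rho_1a,\qquad q'=\frac{d\,(c')^2}{8a}.
\end{equation}
Then for $f\in C_0^\infty(\M)$ with $f\ge0$, $f\not\equiv0$, and for $t>0$,
\[
a\,\Gamma(\ln P_tf)+b\,\Gamma^Z(\ln P_tf)\le c\,\p_t\ln P_tf+q.
\]
\end{proposition}

\begin{proof}
For $\ve>0$ let $u=P_tf+\ve$ and $v=\ln u$. Then $\p_tv=Lv+\Gamma(v)$, and $\He(uG)=u\,(\He G+2\Gamma(v,G))$ for every smooth $G$. By Hypothesis \ref{A:comm},
\[
\He\big(u\Gamma^Z(v)\big)=u\Big(L\Gamma^Z(v)-2\Gamma^Z\big(v,Lv+\Gamma(v)\big)+2\Gamma\big(v,\Gamma^Z(v)\big)\Big)=2u\Gamma_2^Z(v).
\]
The same line with $\Gamma$ in place of $\Gamma^Z$ gives $\He(u\Gamma(v))=2u\Gamma_2(v)$. Also, $u$ and $u\,\p_tv=\p_tu$ solve the heat equation. Consider
\[
w=u\,\big(a\Gamma(v)+b\Gamma^Z(v)-c\,\p_tv-q\big).
\]
Using \eqref{cd} with $\nu=b/a$, and then \eqref{ode}, we find for $t>0$
\begin{align*}
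\frac{\He w}u&=2a\Gamma_2(v)+2b\Gamma_2^Z(v)-a'\Gamma(v)-b'\Gamma^Z(v)+c'\big(Lv+\Gamma(v)\big)+q'\\
&\ge\frac{2a}d(Lv)^2+c'Lv+q'=\frac{2a}d\Big(Lv+\frac{d\,c'}{4a}\Big)^2\ge0.
\end{align*}
Moreover $w(0)=0$ and, since $q\ge0$,
\begin{equation}\label{wplus}
w_+\le\ve^{-1}\big(a\Gamma(P_tf)+b\Gamma^Z(P_tf)\big)+|c|\,|P_tLf|.
\end{equation}
By Proposition \ref{P:L2} the right-hand side lies in $L^2(\M\times(0,T))$ for every $T$. Lemma \ref{L:max} gives $w\le0$, and we let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, 1)]
Take $a=t^2$. Then \eqref{ode} gives $b=\frac23\rho_2t^3$, $c'=2t(m-\rho_1t)$ and $q'=\frac d2(m-\rho_1t)^2$. Hence
\[
c=mt^2-\tfrac23\rho_1t^3,\qquad q=\tfrac d2\big(m^2t-m\rho_1t^2+\tfrac13\rho_1^2t^3\big).
\]
Apply Proposition \ref{P:LY} and divide by $t^2$.
\end{proof}

When $\rho_1>0$ we make a second choice. Put
\[
\alpha=\frac{2\rho_1}{2m+1}=\frac{2\rho_1\rho_2}{3(\rho_2+\kappa)},\qquad\theta=e^{\alpha t}-1,\qquad a=\theta^2\theta'.
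\]
Then $b=\frac23\rho_2\theta^3$, and since $\theta''=\alpha\theta'$ and $\theta'-\alpha\theta=\alpha$,
\[
c'=2m\theta(\theta')^2+(\alpha-2\rho_1)\theta^2\theta'=2m\theta\theta'(\theta'-\alpha\theta)=2m\alpha\theta\theta'.
\]
Thus $c=m\alpha\theta^2$ and $q=\frac12dm^2\alpha^2\theta$. Dropping the left-hand side in Proposition \ref{P:LY}, we obtain
\begin{equation}\label{positive}
\p_t\ln P_tf\ge-\frac qc=-\frac{D\alpha}{2(e^{\alpha t}-1)}.
\end{equation}

\begin{remark}\label{R:skip}
If \eqref{reg} is assumed, as in \cite{BG}, then Proposition \ref{P:L2} can be skipped. Indeed, \eqref{wplus} shows that $w_+\le A$ on $\M\times[0,T]$ for some constant $A$. For $h\in C_0^\infty(\M)$ with $0\le h\le1$, the function $z=w-A(1-P_th)$ satisfies $\He z\ge0$, $z(0)\le0$ and $z_+\le AP_th$. By Lemma \ref{L:max}, $w\le A(1-P_th)$, and the right-hand side tends to $0$ as $h\nearrow1$.
\end{remark}

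\section{The parabolic Harnack inequality}

As in \cite{LY,BG}, we integrate the gradient estimate along a path.

\begin{proof}[Proof of Theorem \ref{T:main}, 2)]
If \eqref{cd} holds with $\rho_1\ge0$, it holds with $\rho_1=0$. So for $f$ as in 1), the function $v=\ln P_\tau f$ satisfies $\p_\tau v\ge\frac1m\Gamma(v)-\frac D{2\tau}$. Take a subunit path of length $\ell$ from $x$ to $y$, and reparametrize it affinely as $\gamma:[s,t]\to\M$. For a.e. $\tau$,
\[
\frac d{d\tau}v(\gamma(\tau),\tau)\ge\frac{\Gamma(v)}m-\frac\ell{t-s}\sqrt{\Gamma(v)}-\frac D{2\tau}\ge-\frac{m\ell^2}{4(t-s)^2}-\frac D{2\tau}.
\]
Integrating over $[s,t]$ and minimizing over paths proves 2) for these $f$. Since $p$ is continuous, it follows that
\begin{equation}\label{kernel}
p(x,z,s)\le p(y,z,t)\Big(\frac ts\Big)^{D/2}\exp\Big(\frac{m\,d(x,y)^2}{4(t-s)}\Big),\qquad z\in\M.
\end{equation}
We may now integrate \eqref{kernel} in $z$ against any measurable $f\ge0$.
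\end{proof}

\section{Off-diagonal Gaussian bounds}

Estimate \eqref{davies} bounds the average of the kernel over two balls, and \eqref{kernel} compares the kernel with this average.

\begin{proof}[Proof of Theorem \ref{T:main}, 3)]
Let $U=B(x,\sqrt t)$, $V=B(y,\sqrt t)$ and $r=(d(x,y)-2\sqrt t)_+$. Put $\delta=\ve/16$ and $\tau=(1+2\delta)t$. The function $\psi=\min\{d(\cdot,U),r\}$ equals $0$ on $U$ and $r$ on $V$. By the Cauchy-Schwarz inequality and \eqref{davies} with $\lambda=r/(2\tau)$,
\[
\int_VP_\tau\mathbf 1_U\le e^{-\lambda r}\mu(V)^{1/2}\|e^{\lambda\psi}P_\tau\mathbf 1_U\|_2\le\mu(U)^{1/2}\mu(V)^{1/2}e^{-r^2/(4\tau)}.
\]
Apply \eqref{kernel} once in each variable, advancing the time by $\delta t$ at each step. This gives $p(x,y,t)\le(1+\delta)^De^{m/(2\delta)}p(x',y',\tau)$ for all $x'\in U$, $y'\in V$. Averaging over $U\times V$,
\[
p(x,y,t)\le\frac{(1+\delta)^De^{m/(2\delta)}}{\mu(U)^{1/2}\mu(V)^{1/2}}\,e^{-r^2/(4\tau)}.
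\]
Finally, $d(x,y)^2\le(1+\delta)r^2+4(1+\delta^{-1})t$ and $4(1+\delta)(1+2\delta)\le4+\ve$. Therefore
\[
\frac{r^2}{4\tau}\ge\frac{d(x,y)^2}{(4+\ve)t}-\frac1\delta.\qedhere
\]
\end{proof}

\section{Stochastic completeness and the Liouville theorem}

The Liouville theorem requires $P_t1=1$. We prove all of \eqref{reg}, which answers the question of \cite{BG} recalled in the introduction.

\begin{proposition}\label{P:reg}
Under the assumptions of Theorem \ref{T:main}, with any $\rho_1\in\R$, property \eqref{reg} holds.
\end{proposition}

\begin{proof}
Let $f$ be as in 1) and $u=P_tf$. For $0<t\le T$, estimate 1) gives $\Gamma(u)/u\le Ct^{-1}(|P_tLf|+u)$. Since $P_t$ contracts $L^1$, the Cauchy-Schwarz inequality yields $\int\sqrt{\Gamma(u)}\le C't^{-1/2}$. Hence
\[
\Big|\int h_R(P_Tf-f)\Big|=\Big|\iint\Gamma(h_R,u)\Big|\le\frac{2C'\sqrt T}R.
\]
Letting $R\to\infty$ and using symmetry, we get $\int f\,(P_T1-1)=0$ for all such $f$. Thus $P_T1=1$.

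Now let $f\in C_0^\infty(\M)$ be arbitrary and $G=\Gamma(P_tf)+\Gamma^Z(P_tf)$. By \eqref{linear} and \eqref{cd} with $\nu=1$, we have $\He G\ge-2KG$, where $K=|\rho_1|+\kappa+\rho_2$. By Proposition \ref{P:L2}, Lemma \ref{L:max} applies to $z=e^{-2Kt}G-\|G(0)\|_\infty$. It gives $G\le e^{2Kt}\|G(0)\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, 4)]
The function $g$ is smooth by hypoellipticity, and we may assume $0\le g\le1$. For $h\in C_0^\infty(\M)$ with $0\le h\le1$, Lemma \ref{L:max} applies to $z=P_t(hg)-g$, because $z_+\le P_t(hg)$. Letting $h\nearrow1$ we get $P_tg\le g$. The same holds for $1-g$, and $P_t1=1$, so that $P_tg=g$. Now use 2) with $t=s+\sqrt s$ and let $s\to\infty$. This gives $g(x)\le g(y)$ for all $x,y\in\M$.
\end{proof}

\begin{remark}\label{R:infinite}
The definition in \cite{BG} also allows $d=\infty$. Only 4) then remains meaningful, and it still holds under their assumption $P_t1=1$. To see this we use the function behind the reverse Poincar\'e inequality of \cite{BB}. For $f\in C_0^\infty(\M)$, $u=P_tf$ and $k=\frac12+\frac\kappa{\rho_2}$, let
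\[
z=t\Gamma(u)+\rho_2t^2\Gamma^Z(u)+k(u^2-\|f\|_\infty^2).
\]
Then $\He z\ge0$, by \eqref{linear} and \eqref{cd} with $\nu=\rho_2t$. Proposition \ref{P:L2} does not use the value of $d$, so Lemma \ref{L:max} gives $z\le0$. Hence $P_tf$ is Lipschitz with constant $\sqrt{k/t}\,\|f\|_\infty$. Take $f=hg$ as above, and let $h\nearrow1$ and then $t\to\infty$.
\end{remark}

\section{The Bonnet-Myers theorem}

Diameter bounds are usually extracted from a functional inequality by estimating the exponential moments of Lipschitz functions, as in Herbst's argument; see \cite{Bakry,BL}. We also use exponential moments, but with respect to the measures $(P_tf)^2\mu$. The exponent moves with time, in the spirit of Gross' proof of hypercontractivity \cite{Gross}. No functional inequality is then needed, and the next proposition makes no use of curvature.

\begin{proposition}\label{P:diam}
Let $\omega$ be a positive, decreasing, integrable $C^1$ function on $(0,\infty)$. Suppose that $\p_t\ln P_tf\ge-\omega(t)^2$ for all $t>0$ and all $f\in C_0^\infty(\M)$ with $f\ge0$, $f\not\equiv0$. Then
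\[
\diam\M\le4\int_0^\infty\omega(t)\,dt.
\]
\end{proposition}

\begin{proof}
Fix such an $f$, and put $u(t)=P_tf$ and $I=\int_0^\infty\omega\,dt$. The assumption gives
\begin{equation}\label{decay}
\frac d{dt}\ln\|u(t)\|_2\ge-\omega(t)^2.
\end{equation}
By the spectral theorem, $u(t)$ converges in $L^2$ as $t\to\infty$ to a function $u_\infty$ in the kernel of $L$. This function is smooth and $\int\Gamma(u_\infty)=0$, so it is constant. It is not zero, by \eqref{decay} and $\int_1^\infty\omega^2dt\le\omega(1)I$. Therefore $\mu(\M)<\infty$, and the probability measures
\[
\sigma_t=\frac{u(t)^2}{\|u(t)\|_2^2}\,\mu
\]
converge in total variation to $\bar\mu=\mu/\mu(\M)$.

Let $\psi$ be bounded and $1$-Lipschitz. For $t,\lambda>0$ define the $C^1$ function
\[
F(t,\lambda)=\frac1{2\lambda}\ln\int e^{2\lambda\psi}d\sigma_t=\frac1\lambda\ln\frac{\|e^{\lambda\psi}u(t)\|_2}{\|u(t)\|_2}.
\]
By Jensen's inequality, $F$ is non-decreasing in $\lambda$ and $F\ge\int\psi\,d\sigma_t$. By \eqref{davies} and the semigroup property, $\p_t\ln\|e^{\lambda\psi}u(t)\|_2\le\lambda^2$. Together with \eqref{decay}, this gives $\p_tF\le\lambda+\omega(t)^2/\lambda$. We choose $\lambda=\omega(t)$. Since $\omega$ is decreasing,
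\[
\frac d{dt}F(t,\omega(t))\le2\omega(t).
\]
Hence, for $0<s<t$, using \eqref{davies} once more,
\[
\int\psi\,d\sigma_t\le F(s,\omega(s))+2I\le\max_{\supp f}\psi+s\,\omega(s)+\frac1{\omega(s)}\ln\frac{\|f\|_2}{\|u(s)\|_2}+2I.
\]
The two middle terms tend to $0$ as $s\to0$, because $s\,\omega(s)\le\int_0^s\omega$ and $u(s)\to f$ in $L^2$. Let $s\to0$ and $t\to\infty$, and then shrink the support of $f$ to a point $x$. We obtain
\[
\int\psi\,d\bar\mu\le\psi(x)+2I.
\]
Adding to this the same inequality for $-\psi$ at a point $y$, we get $\psi(y)-\psi(x)\le4I$. It remains to take $\psi=\min\{d(x,\cdot),d(x,y)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, 5)]
By \eqref{positive}, Proposition \ref{P:diam} applies with
\[
\omega(t)=\Big(\frac{D\alpha}{2(e^{\alpha t}-1)}\Big)^{1/2}.
\]
Since $\int_0^\infty(e^s-1)^{-1/2}ds=\pi$, we find
\[
\diam\M\le4\pi\sqrt{\frac D{2\alpha}}=2\sqrt3\,\pi\sqrt{\frac{\rho_2+\kappa}{\rho_1\rho_2}\,D}.
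\]
In particular $\M$ is a closed ball, and so it is compact.
\end{proof}

\end{document}
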